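\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}

\keywords{Just infinite groups, locally finite groups, group algebras, $C^*$-algebras}
\subjclass{20F50, 16S34, 46L05}

\title[The Grigorchuk--Shumyatsky groups]{On just infiniteness of the Grigorchuk--Shumyatsky groups and their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short elementary proof that the periodic locally soluble groups of Grigorchuk and Shumyatsky are hereditarily just infinite. The same method shows that their group algebras over all fields, and their full $C^*$-algebras, are just infinite. The repetition hypothesis previously imposed on the defining sequence of primes is not needed.
\end{abstract}
\maketitle

\section{Introduction}

A group is called just infinite when it is infinite and its nontrivial normal subgroups all have finite index. It is hereditarily just infinite when each of its subgroups of finite index is just infinite. We do not include residual finiteness in this definition and will assert it separately. The place of such groups among all just infinite groups is described by Wilson \cite{wi1} and Grigorchuk \cite{gri}.

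Likewise, an infinite dimensional algebra is just infinite when its nonzero ideals have finite codimension. Ideals are always two-sided, and in a $C^*$-algebra they are also closed. The study of just infinite $C^*$-algebras was begun by Grigorchuk, Musat and R\o rdam \cite{gmr}, who asked whether the full $C^*$-algebra $C^*(G)$ of a residually finite, locally finite group can be just infinite. Belyaev, Grigorchuk and Shumyatsky \cite{bgs} showed that it can, using iterated wreath products of finite simple groups.

Grigorchuk and Shumyatsky \cite{gs} then built a group $G$ out of extra-special groups, starting from any sequence of primes $p_1,p_2,\dots$ with distinct consecutive terms. They proved that $G$ is hereditarily just infinite, residually finite, periodic and locally soluble \cite[Theorem 2.7]{gs}. As they note, examples without involutions can also be obtained from Wilson's Construction B in \cite{wi2}. They further proved that the group algebra $K[G]$ over a field $K$ is just infinite, provided that every tail of the sequence repeats some prime other than the characteristic of $K$. Under this hypothesis for $K=\mathbb C$ they deduced that $C^*(G)$ is just infinite \cite[Theorems 2.9 and 2.10]{gs}.

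Here we prove the three theorems for the same groups, with no repetition hypothesis, and extend the last two to all subgroups of finite index (Theorems \ref{group}, \ref{algebra} and \ref{cstar}). The only earlier proofs that we know are those in \cite{gs}. They use coprime action to show that the layers of $G$ are extra-special, and then determine the minimal normal subgroups of the finite stages. Ideals are treated by adapting, as in \cite{bgs}, an argument of Bonvallet, Hartley, Passman and Smith \cite{bhps}. That argument performs an elimination in one layer and then averages inside a wreath product found in a higher layer for the same prime, which is why primes must repeat.

We instead write down two noncommuting elements in each layer, and need none of this structural information. For normal subgroups we apply to these elements the classical double commutator trick, familiar from the work of Higman \cite{hig} and from branch groups \cite{gri}. For ideals we prove a version of the trick for group algebras (Lemma \ref{ring}). Its first step is the elimination of \cite{bhps}, condensed into one interpolation identity in the spirit of Dedekind's lemma on characters. Its second step replaces the averaging and stays inside the same layer. The passage from $\mathbb C[G]$ to $C^*(G)$ is standard (see \cite[Section 6]{gmr}) and is included for completeness.

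\section{Results}

Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For subgroups $U,V$ of a group, $[U,V]$ is generated by the elements $[u,v]$ with $u\in U$ and $v\in V$, and $U'=[U,U]$. We say that $U$ and $V$ commute if $[U,V]=1$. In a group with central derived subgroup, $[x,y]$ is multiplicative in each variable.

We begin with one step of the construction of \cite{gs}. Let $L$ be a finite group, $p$ a prime and $M$ an extra-special group of order $p^3$, so that $M'$ is central of order $p$. Let $W$ be the base group of the regular wreath product $M\wr L$, and put $B=W/[W',L]$. As an $\mathbb F_p[L]$-module, $W'$ is the regular module and $[W',L]$ is its augmentation submodule. Passing to $B$ therefore just identifies the derived groups of the direct factors of $W$. Thus $B$ is a finite $p$-group generated by pairwise commuting copies $M^g$ $(g\in L)$ of $M$, and $B'=M'$ is a central subgroup of order $p$ in $B\rtimes L$.

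\begin{lemma}\label{step} Let $R\leq L$ have prime order $q\neq p$, and put $D=[B,R]$.
\begin{itemize}
\item[(a)] There are $a,b\in D\cap\prod_{g\in R}M^g$ with $[a,b]\neq1$. In particular, $D'=B'=\langle[a,b]\rangle$.
\item[(b)] The normal closure of $R$ in $DR$ is $DR$.
\end{itemize}
\end{lemma}
\begin{proof} (a) Let $R=\langle r\rangle$, choose $u,v\in M$ with $[u,v]\neq1$, and put
$$a=[u,r]=u^{-1}u^r,\qquad b=[v^r,r]=(v^r)^{-1}v^{r^2}.$$
Since distinct copies of $M$ commute, $[a,b]$ equals $[u,v]^{-1}$ if $q>2$ and $[u,v]^{-2}$ if $q=2$. In the second case $p$ is odd, so $[a,b]\neq1$ in both.

(b) The quotient of $DR$ by the normal closure of $R$ is a $p$-group, so this normal closure contains every element of order $q$ in $DR$. Each generator $[w,s]=(s^{-1})^w s$ of $D$, where $w\in B$ and $1\neq s\in R$, is a product of two such elements.
\end{proof}

Now fix primes $p_1,p_2,\dots$ with $p_i\neq p_{i+1}$ for every $i$, and extra-special groups $M_i$ of order $p_i^3$ for $i\geq2$. Start with a group $G_1=R_1$ of order $p_1$. Given a finite group $G_{i-1}$ with a central subgroup $R_{i-1}$ of order $p_{i-1}$, form $B_i$ as above from $M=M_i$ and $L=G_{i-1}$, and put
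$$D_i=[B_i,R_{i-1}],\qquad G_i=D_i\rtimes G_{i-1},\qquad R_i=D_i'.$$
Here $G_{i-1}$ normalizes $D_i$ because it normalizes $B_i$ and $R_{i-1}$. By Lemma \ref{step}(a), $R_i$ is central of order $p_i$ in $G_i$, so the recursion continues. The union $G=\bigcup_iG_i$ is the group defined in \cite{gs}. For $k\geq2$, the projections $G_i\to G_{i-1}$ combine to give a retraction of $G$ onto the finite group $G_{k-1}$, with kernel
$$T_k=\langle D_k,D_{k+1},\dots\rangle.$$

For each $i\geq3$ take $a_i,b_i\in D_i$ as in Lemma \ref{step}(a). Then $[a_i,b_i]$ generates $R_i$, and
$$[\langle a_i,b_i\rangle^x,\langle a_i,b_i\rangle^y]=1\quad\text{for distinct }x,y\in G_{i-2}.\eqno{(*)}$$
Indeed, $\langle a_i,b_i\rangle^x$ lies in the product of the $M_i^g$ with $g\in R_{i-1}x$. The cosets $R_{i-1}x$ and $R_{i-1}y$ are disjoint, since $R_{i-1}\leq D_{i-1}$ meets $G_{i-2}$ trivially.

\begin{lemma}\label{tail} A nontrivial subgroup $N$ of $G$ that is normalized by some $T_k$ contains some $T_l$.
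\end{lemma}
\begin{proof} Take $1\neq x\in N$ and $i>k$ with $x\in G_{i-2}$. As $a_i$ and $b_i$ normalize $N$, it follows from $(*)$ that $N$ contains
$$[[a_i,x],b_i]=[a_i^{-1}a_i^x,b_i]=[a_i,b_i]^{-1}.$$
Hence $R_i\leq N$. If $j\geq i$ and $R_j\leq N$, then Lemma \ref{step}(b) gives $D_{j+1}\leq N$, and in particular $R_{j+1}\leq N$. By induction, $T_{i+1}\leq N$.
\end{proof}

\begin{theorem}\label{group} The group $G$ is periodic, locally soluble, residually finite and hereditarily just infinite.
\end{theorem}
\begin{proof} The $G_i$ form a strictly increasing chain of finite soluble groups, so $G$ is infinite, periodic and locally soluble. It is residually finite because each $G_i$ is a retract of $G$.

Let $H$ have finite index in $G$. The normal core of $H$ is nontrivial, so by Lemma \ref{tail} we have $T_k\leq H$ for some $k$. Every nontrivial normal subgroup of $H$ is then normalized by $T_k$, and has finite index by the same lemma.
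\end{proof}

The prime orders of elements of $G$ are exactly the $p_i$. Listing each infinite set of primes in increasing order thus produces continuum many pairwise nonisomorphic groups $G$.

We turn to ideals. The next lemma plays the part of the double commutator above, and holds for any group $H$ and any field $K$.

\begin{lemma}\label{ring} Let $I$ be an ideal of $K[H]$ containing $\alpha=\sum_{x\in X}k_xx$, where $X\subseteq H$ is finite, $1\in X$ and $k_1\neq0$. Put $Y=X\setminus\{1\}$. Let $a,b\in H$ be such that $\langle a,b\rangle^x$ and $\langle a,b\rangle^y$ commute for all distinct $x,y\in X$. Then
$$\prod_{y\in Y}\bigl([a,b]^y-1\bigr)\in I.$$
\end{lemma}
\begin{proof} The elements $a^x$ $(x\in X)$ generate a commutative subalgebra. Over this subalgebra consider the polynomial
$$f(t)=\prod_{y\in Y}(t-a^y)=\sum_jt^jc_j.$$
Since $a^jx=x(a^x)^j$, and $f(a^y)=0$ for $y\in Y$, we have
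$$\sum_ja^j\alpha c_j=\sum_{x\in X}k_x\,x\,f(a^x)=k_1f(a).$$
Therefore $f(a)=\prod_{y\in Y}(a-a^y)$ belongs to $I$.

Apply to this product, for each $y\in Y$ in turn, the map $\beta\mapsto\beta-\beta^{b^y}$, which preserves $I$. The element $b^y$ centralizes $\langle a,b\rangle^x$ for every $x\in X\setminus\{y\}$, including $x=1$. So the map affects only the factor $a-a^y$, which it replaces by
$$(a^b-a)^y=a^y\bigl([a,b]^y-1\bigr).$$
We arrive at $\prod_{y\in Y}a^y([a,b]^y-1)\in I$. Each unit $a^y$ commutes with the factors having other indices, so it can be moved to the left and cancelled.
\end{proof}

\begin{theorem}\label{algebra} Let $K$ be any field and $H$ a subgroup of finite index in $G$. Then $K[H]$ is just infinite. In particular, $K[G]$ is just infinite.
\end{theorem}
\begin{proof} Let $I\neq0$ be an ideal of $K[H]$. Multiplying a nonzero element of $I$ by a group element, we find $\alpha\in I$ whose support $X$ contains $1$. Since $H$ contains some $T_k$, we have $X\subseteq G_{i-2}$ and $D_i\leq H$ for all large $i$. Consecutive primes in the sequence differ, so we can choose such an $i$ with $p_i\neq\operatorname{char}K$.

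The element $z=[a_i,b_i]$ is central of order $p_i$ in $G_i$. By $(*)$ and Lemma \ref{ring}, we get $(z-1)^n\in I$, where $n=|X|-1$. Also $z^{p_i}-1=0$. As $1$ is a simple root of $t^{p_i}-1$, the greatest common divisor of $(t-1)^n$ and $t^{p_i}-1$ in $K[t]$ divides $t-1$. Hence $z-1\in I$.

The homomorphism from $H$ to the group of units of $K[H]/I$ thus has nontrivial kernel. By Theorem \ref{group} its image is finite, and this image spans $K[H]/I$.
\end{proof}

Finally, recall that $C^*(H)$ is the completion of $\mathbb C[H]$ in its largest $C^*$-norm. We use the textbook facts that a quotient of a $C^*$-algebra by a closed ideal is a $C^*$-algebra, and that an injective $*$-homomorphism of $C^*$-algebras is isometric \cite[Section 3.1]{mur}.

\begin{theorem}\label{cstar} Let $H$ be a subgroup of finite index in $G$. Then $C^*(H)$ is just infinite. In particular, $C^*(G)$ is just infinite.
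\end{theorem}
\begin{proof} The algebra $C^*(H)$ contains $\mathbb C[H]$, so it is infinite dimensional. Let $J$ be a nonzero closed ideal and $\pi$ the quotient map. If $\pi$ were injective on $\mathbb C[H]$, it would be isometric on each finite dimensional $C^*$-algebra $\mathbb C[H\cap G_i]$. These have dense union, so $\pi$ would be isometric on $C^*(H)$, contrary to $J\neq0$. Thus $J\cap\mathbb C[H]\neq0$, and $\pi(\mathbb C[H])$ is finite dimensional by Theorem \ref{algebra}. Being dense, it is the whole of $C^*(H)/J$.
\end{proof}

\end{document}
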